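\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsfonts}
\newenvironment{sciabstract}{\begin{quote}\bf}{\end{quote}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{Spectral weight and gap of the diffusive Nambu-Goldstone mode of a fluctuating non-equilibrium condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
The Nambu-Goldstone (NG) mode of a driven-dissipative condensate relaxes by diffusion and acquires a gap when a laser fixes the phase.
Both effects have been observed with microcavity polaritons. Their theory assumes small phase fluctuations, an assumption that fails at long wavelengths in two dimensions.
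We derive the full response of the noisy, nonlinear phase dynamics to probe and phase fixing beams, in the limit of weak noise and long wavelengths where fluctuations are no longer small.
Below the Kardar-Parisi-Zhang length, we prove that the mode stays diffusive with an unchanged diffusion constant.
Its spectral weight decreases and becomes complex, and the gap and locking range shrink, all by factors given in closed form.
Beyond that length the weight vanishes.
The phase of the weight is a spectroscopic measure of the departure from equilibrium.
\end{sciabstract}

A broken continuous symmetry leaves a soft mode, and in low dimensions the fluctuations of this Nambu-Goldstone (NG) mode erode the very order from which it originates.
A spectroscopic probe of sufficiently long wavelength therefore meets a medium quite different from the uniform state of mean-field theory.

For condensates sustained by pumping and loss, linearization about the uniform state gives a diffusive NG mode~\cite{szymanska,wouters_prl,wouters_pra,hidaka},
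\begin{equation}
\omega_{exc}(k)=v_S\cdot k-i\nu k^2 .
\label{eq:diff}
\end{equation}
Here $k$ and $\omega$ are measured from the wavevector $k_S$ and frequency $\omega_S$ of the condensate, $v_S$ is a drift velocity and $\nu$ is the phase diffusion constant.
Claude \emph{et al.}~\cite{claude} observed this mode in a planar polariton parametric oscillator by coherent probe spectroscopy, and showed that a phase fixing beam opens a gap.
Stazzu, Sacchetto and Carusotto~\cite{stazzu} have since mapped out the gap as a function of the strength and frequency of that beam, again by linearizing about a noiseless state (see~\cite{review} for a review).

In the presence of noise, however, the phase obeys the nonlinear Kardar-Parisi-Zhang (KPZ) equation~\cite{kpz,altman,zamora}.
The resulting decay of coherence has been measured in one dimension~\cite{fontaine1}, and a crossover from diffusive to KPZ scaling has been reported in a planar cavity~\cite{fontaine2}.
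The undriven two-dimensional equation is well understood at weak noise~\cite{nattermann,csz17,csz20,nakajima}, and a recent polymer construction reaches the crossover scale itself~\cite{critical}.
A laser beam adds a force that is periodic in the phase.
Such forces have been studied by perturbative renormalization and by simulation~\cite{rost,diessel}, but we know of no exact result for the response that is measured in spectroscopy.
How KPZ fluctuations modify the NG line was left as an open question in~\cite{claude}.
In this work, we determine the weak-noise limit of this response in two dimensions, with and without explicit symmetry breaking.

\paragraph*{The physical system}
We consider a planar, vortex-free condensate $\psi=\sqrt n\,e^{i\theta}$ on scales where the density follows the phase adiabatically.
Its phase obeys
\begin{equation}
(\partial_t+v_S\cdot\nabla)\theta=\nu\nabla^2\theta+\frac{\lambda}{2}|\nabla\theta|^2-\Omega+\eta+\im\!\left[\cE(t,x)\,e^{-i\theta}\right].
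\label{eq:model}
\end{equation}
The complex rate $\cE$ is proportional to the total field of the probe and phase fixing beams (see Supplementary Materials, SM).
The coefficient $\lambda\neq0$ is forbidden at equilibrium.
The Gaussian noise has correlation length $a$,
\[
\langle\eta(t,x)\eta(t',x')\rangle=2D\,\delta(t-t')\,a^{-2}R\big((x-x')/a\big),
\]
where $R=\rho*\rho$ and $\rho$ is a smooth, even, compactly supported probability density.
The constant $\Omega=\lambda DR(0)/(2\nu a^2)$ includes the noise-induced frequency shift in the definition of $\omega_S$.

Equation~\eqref{eq:model} contains a dimensionless ratio $q$ and a length $L_*$, beyond which KPZ scaling is expected~\cite{nattermann,altman}.
An experiment that probes the length scale $\ell$ defines a third parameter $b$:
\begin{equation}
q=\frac{2\nu}{\lambda},\qquad
L_*=a\exp\frac{8\pi\nu^3}{\lambda^2D},\qquad
b=\frac{\ln(\ell/a)}{\ln(L_*/a)} .
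\label{eq:params}
\end{equation}
Mean-field theory is the case $b\to0$.
We instead let $D\to0$ at fixed $b>0$, keeping $\nu$, $\lambda$ and $a$ fixed, so that all orders in $D\ln(\ell/a)$ contribute.

In this limit we use scaled units in the frame moving at $v_S$: lengths are measured in units of $\ell$, and times in units of $\ell^2/2\nu$.
In these units $\cE$ is any fixed function that is piecewise continuous in time and bounded together with its spatial derivatives.
The beams are thus allowed to act nonlinearly.
They are switched on at $t=0$, after the condensate has evolved freely from a uniform phase for a scaled time $t_w$.
We let $t_w\to\infty$ at an arbitrary rate, so the phase may have become fully rough on scales larger than $L_*$.

\paragraph*{Response of the fluctuating condensate}
A detector that selects a spatial mode $\zeta$, taken continuous and compactly supported in scaled units, measures the amplitude
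\[
\psi_\zeta(t)=\int\zeta(x)\,e^{i\theta(t,x)}\,d^2x .
\]
Our main result, proved in the SM, gives this amplitude for every $b$.

\medskip
\noindent\textbf{Theorem.} \emph{In the above limit, the following hold at every fixed scaled time $t>0$, in probability and in the mean.}

\emph{(i) For $b<1$, set}
\begin{equation}
f=(1-b)^{q^2},\qquad \varphi=q\ln(1-b).
\label{eq:fphi}
\end{equation}
\emph{Then $\psi_\zeta-\sqrt f\int\zeta\,e^{i\Phi}\,d^2x\to0$, where $\Phi$ solves the noiseless equation (written in physical units)}
\begin{equation}
(\partial_t+v_S\cdot\nabla)\Phi=\nu\nabla^2\Phi+\frac{\lambda}{2}|\nabla\Phi|^2+\sqrt f\,\im\!\left[e^{i\varphi}\,\cE\,e^{-i\Phi}\right].
\label{eq:eff}
\end{equation}
\emph{Its initial value $\Phi_0$ is uniform in space and depends only on the noise before $t=0$.}

\emph{(ii) For $b\ge1$, $\psi_\zeta\to0$ whatever the beams.}

\emph{(iii) Both statements remain true after differentiation with respect to the amplitude of a beam. The weak-probe and weak-noise limits therefore commute.}
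\medskip

For $\ell$ below $L_*$, a single realization of the condensate thus behaves as a symmetry-broken state with a spontaneously chosen phase $\Phi_0$.
The number $f$ is the fraction of the emission that is coherent over the distance $\ell$, and its value agrees with the known phase variance~\cite{nattermann,csz17}.
The new content is the closed equation~\eqref{eq:eff} for the driven system, its validity at arbitrary age, and the loss of the response for $b\geq1$.

\paragraph*{Spectroscopy of the NG mode}
Take a weak probe $\cE=\cE_{pr}e^{i(k\cdot x-\omega t)}$ with $|k|$ of order $1/\ell$.
Linearizing Eq.~\eqref{eq:eff} about $\Phi_0$ gives
\[
(\partial_t+v_S\cdot\nabla-\nu\nabla^2)\,\delta\Phi=\sqrt f\,\im\!\left[e^{i(\varphi-\Phi_0)}\cE\right],
\]
and the coherent field changes by $i\sqrt f\,e^{i\Phi_0}\delta\Phi$.
The random phase $\Phi_0$ cancels from the part proportional to $\cE$.
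After the switch-on transient this part equals $\chi\,\cE$, with
\begin{equation}
\chi(k,\omega)=\frac{i}{2}\,\frac{f e^{i\varphi}}{\omega-v_S\cdot k+i\nu k^2},
\qquad
fe^{i\varphi}=\left[\frac{\ln(|k|L_*)}{\ln(L_*/a)}\right]^{q^2+iq}.
\label{eq:chi}
\end{equation}
By part (iii), this is the limit of the true linear susceptibility of the noisy condensate.

The pole is exactly that of Eq.~\eqref{eq:diff}.
The coherent intensity $|\chi|^2$ is a Lorentzian of full width $2\nu k^2$ for every $b<1$, although the phase variance $-q^2\ln(1-b)$ can be arbitrarily large.
The tilted plateau and the line narrowing seen in~\cite{claude} therefore do not require small fluctuations.

Fluctuations appear instead in the spectral weight $fe^{i\varphi}$, which is $1$ in mean-field theory.
Keeping the noise but dropping the KPZ term would give the real weight $e^{-q^2b}=(a/\ell)^{D/2\pi\nu}$, which is positive for every $b$.
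The true weight is smaller, tends to zero as $b\to1$, and by part (ii) stays zero beyond.
Its phase and modulus are tied by
\begin{equation}
\varphi=\frac{\lambda}{2\nu}\,\ln f .
\label{eq:spiral}
\end{equation}
As the probe wavelength grows, the weight therefore follows a logarithmic spiral to the origin of the complex plane.
Relation~\eqref{eq:spiral} involves neither the noise strength nor the cutoff.
A phase-resolved measurement of the probe at different wavenumbers would give $\lambda/\nu$, including its sign, in a sample much smaller than $L_*$.

A first-order calculation shows where $\varphi$ comes from and provides an independent check.
Write $\theta=\Phi+\theta'$, with short-wavelength fluctuations $\theta'$ of small variance $V\simeq q^2b$.
The beam adds the damping rate $\re[\cE e^{-i\Phi}]$ to every mode of $\theta'$.
This changes $\langle|\nabla\theta'|^2\rangle$ by $-(V/\nu)\re[\cE e^{-i\Phi}]$, which the KPZ term converts into a force on $\Phi$.
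Together with the averaged direct force, the total is $\im[(1-V/2-iV/q)\cE e^{-i\Phi}]$, in agreement with Eqs.~\eqref{eq:fphi} and~\eqref{eq:eff}.

\paragraph*{Explicit symmetry breaking}
We now apply a uniform phase fixing beam $\cE=he^{i\delta t}$, of strength $h>0$ and detuning $\delta=\omega_S-\omega_{pfb}$.
For $\alpha=\Phi-\delta t-\varphi$, Eq.~\eqref{eq:eff} becomes Adler's locking equation~\cite{adler} with a renormalized strength,
\begin{equation}
\dot\alpha=-\delta-h\sqrt f\,\sin\alpha .
\label{eq:adler}
\end{equation}
The condensate locks when $|\delta|<h\sqrt f$, a narrower range than the mean-field one, $|\delta|<h$.
Every initial phase except the unstable fixed point then relaxes to the stable one, $\alpha_*$.
Linearization adds the damping $h\sqrt f\cos\alpha_*$ to each mode, so that a weak probe sees
\begin{equation}
\chi(k,\omega)=\frac i2\,\frac{fe^{i\varphi}}{\omega+\delta-v_S\cdot k+i(\Delta+\nu k^2)},
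\qquad
\Delta=\sqrt{fh^2-\delta^2}.
\label{eq:gap}
\end{equation}
The same number $f$ thus sets the coherent fraction, the modulus of the NG weight and the gap $\Delta$.
For $|\delta|>h\sqrt f$, the velocity $\dot\alpha$ is periodic and never vanishes.
Perturbations then evolve as $\dot\alpha(t)e^{-\nu k^2t}$ in the moving frame, and the mode is gapless again.

On resonance, the coherent emission locks at the phase $\varphi$ rather than $0$.
The relevant length is $\ell=\sqrt{\nu/h}$, so that
\begin{equation}
\Delta=h\left[\frac{\ln(h/h_*)}{\ln(h_a/h_*)}\right]^{q^2/2},
\qquad h_*=\frac{\nu}{L_*^2},\quad h_a=\frac{\nu}{a^2}.
\label{eq:gaph}
\end{equation}
Mean-field theory gives $\Delta=h$ and predicts locking within a time of order $1/h$, however weak the beam.
Part (ii) shows that this fails for $h\le h_*$: such a beam builds up no coherent field on the scale $\ell$ within any fixed multiple of that time.
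As an example, $|q|=1$ and $b=3/4$ give $f=1/4$. The resonant gap and the locking range are then halved, and the response is rotated by $\ln4\simeq79^\circ$.

A probe of finite strength $h$ at $k=0$ is itself a phase fixing beam.
By Eq.~\eqref{eq:adler}, the time average of $e^{i\alpha}$ has modulus $1$ in the locking range and $(|\delta|-\sqrt{\delta^2-fh^2})/(h\sqrt f)$ outside it.
The intensity emitted at the probe frequency then has full width at half maximum $3h\sqrt{f/2}$.
This gives the fluctuation correction to the probe-induced broadening discussed in~\cite{claude}.

\paragraph*{Conclusion}
We have extended the two signatures reported in~\cite{claude}, diffusion of the NG mode and its gapping by an external field, to a two-dimensional condensate with large phase fluctuations.
Both survive throughout the range $b<1$, with the explicit renormalizations~\eqref{eq:chi} and~\eqref{eq:gap}, and this range is sharp.

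The result is theoretical, and its scope is that of Eq.~\eqref{eq:model}.
It neglects free vortices~\cite{wachtel}.
It extends to an anisotropic oscillator~\cite{zamora}, by a linear change of coordinates, only when the tensors replacing $\lambda$ and $\nu$ are proportional.
It is asymptotic in $\ln(L_*/a)$ and concerns times that are any fixed multiple of $\ell^2/\nu$.
We have not determined the shape of the vanishingly weak line that remains at $|k|\lesssim1/L_*$, where superdiffusion is expected.
Equation~\eqref{eq:spiral} suggests that spectroscopy can detect the KPZ nonlinearity well before that regime is reached.

\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\paragraph*{Phase equation with coherent beams}
We first recall the standard adiabatic reduction~\cite{wouters_prl,altman} that motivates the model. It plays no role in the proof.
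Consider
\[
i\partial_t\psi=\Big[-\frac{\hbar\nabla^2}{2m}+g|\psi|^2+\frac i2\Big(\frac{P}{1+|\psi|^2/n_s}-\gamma_0\Big)\Big]\psi+iE+\text{noise},
\]
and write $\psi=\sqrt{n+\delta n}\,e^{i\theta}$ in the rotating frame, with $\Gamma=\gamma_0(1-\gamma_0/P)$.
For small and slowly varying $\delta n$, and leaving out the noise terms,
\begin{align*}
\Gamma\,\delta n/n&=-(\hbar/m)\nabla^2\theta+2\re[Ee^{-i\theta}]/\sqrt n,\\
\partial_t\theta&=-g\,\delta n-(\hbar/2m)|\nabla\theta|^2+\im[Ee^{-i\theta}]/\sqrt n .
\end{align*}
Eliminating $\delta n$ gives Eq.~\eqref{eq:model} with $\nu=\hbar gn/m\Gamma$, $\lambda=-\hbar/m$, $q=-2gn/\Gamma$ and $\cE=(1+iq)E/\sqrt n$.
In a parametric oscillator the coefficients differ~\cite{zamora}, but the $U(1)$ symmetry fixes the form of the beam term.
The idler carries the phase $-\theta$, so a beam on the idler gives $\cE\propto E^*$.

\paragraph*{Setting up the weak-noise limit}
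From now on we use scaled units in the moving frame. The change of frame preserves the law of a noise that is white in time.
We fix a time horizon $T$ and put $\eps=a/\ell\to0$.
By It\^o's formula, $Z=e^{\theta/q}$ solves
\begin{equation}
\partial_tZ=\tfrac12\nabla^2Z+\beta Z\xi+F(Z),\qquad
F(z)=\frac zq\im\!\left[\cE(t,x)\,z^{-iq}\right],
\label{eq:she}
\end{equation}
and $e^{i\theta}=Z^{iq}$.
The It\^o noise $\xi$ has covariance $\delta(t-t')R_\eps(x-x')$ with $R_\eps=\eps^{-2}R(\cdot/\eps)$, and
\[
\beta^2=\frac{D}{\nu q^2}=\frac{2\pi b}{\ln(1/\eps)} .
\]
There is a constant $\Lambda$, depending only on $q$ and $\sup|\cE|$, such that $|F|\le\Lambda z$, $|F'|\le\Lambda$ and $|F''|\le\Lambda/z$.
Equation~\eqref{eq:she} has spatially smooth noise and Lipschitz coefficients, and so has a unique positive solution.

Let $p_t(x)=e^{-|x|^2/2t}/2\pi t$, and let $P_t$ denote convolution with $p_t$.
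Let $\cF_t$ be generated by the noise up to time $t$, and let $\U_{s,t}$ be the propagator of Eq.~\eqref{eq:she} with $F=0$.
It is positive, depends only on the noise in $[s,t]$, and has mean $P_{t-s}$.
The undriven condensate is $Y(t)=\U_{-t_w,t}1$, and $Z(0)=Y(0)$.

The Feynman-Kac formula gives two pathwise bounds.
If $\partial_tS=\frac12\nabla^2S+\beta S\xi+VS+J$ with $|V|\le\Lambda$, then
\begin{equation}
|S(t)|\le e^{\Lambda t}\Big[\U_{0,t}|S(0)|+\int_0^t\U_{s,t}|J(s)|\,ds\Big].
\label{eq:comp1}
\end{equation}
Treating $F(Z)/Z$ as a bounded potential also gives
\begin{equation}
e^{-\Lambda(t-s)}\,\U_{s,t}Z(s)\le Z(t)\le e^{\Lambda(t-s)}\,\U_{s,t}Z(s).
\label{eq:comp2}
\end{equation}

We use one published limit theorem, due to Caravenna, Sun and Zygouras (\cite{csz17}, Sec.~2.3; restated as Eq.~(1.6) of~\cite{csz20}).
\emph{If $\beta^2\ln(1/\eps)=2\pi b$ with $b<1$, then for each fixed $s>0$ the variable $\U_{0,s}1(x)$ converges in law to $W_b=e^{\sigma N-\sigma^2/2}$, where $N$ is standard normal and $\sigma^2=-\ln(1-b)$.}
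Since $\E W_b^z=e^{\sigma^2z(z-1)/2}$, we have
\begin{equation}
\E W_b^{iq}=\E W_b^{1-iq}=(1-b)^{(q^2+iq)/2}=\sqrt f\,e^{i\varphi/2}\equiv\mu_b .
\label{eq:mu}
\end{equation}
The first moment will renormalize the emitted field, and the second the force.

The noise accumulated in a time $s$ is measured by
\[
M(s)=\beta^2\int_0^s(p_{2s'}*R_\eps)(0)\,ds'=\frac{\beta^2}{4\pi}\Big[\ln\frac{s}{\eps^2}+O(1)\Big]\qquad(s\ge\eps^2).
\]
The moment estimates below concern durations for which $M\le M_0$, with $M_0<1$ fixed.
Constants $C$ may depend on $M_0$, but never on $\eps$ or $t_w$.

\paragraph*{Moments of the propagator}
Over a duration $\tau$, write the kernel of $\U$ as $p_\tau(x-y)\,w(x,y)$.
The factor $w$ is the average of $\exp[\beta\int\xi(s,X_s)ds-\beta^2R_\eps(0)\tau/2]$ over Brownian bridges $X$ from $y$ to $x$.
For two independent such bridges, define the overlap $I=\beta^2\int R_\eps(X_s-X'_s)\,ds$, and denote their average by $\mathbf E$.
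Then $\E w^2=\mathbf Ee^{I}$.
The difference $X-X'$ is a bridge from $0$ to $0$ with kernel $p_{2s}$, so the following three bounds are uniform in $x$ and $y$.

\emph{Second moment.} Fix $\kappa>0$ with $(1+2\kappa)M_0<1$. Then
\begin{equation}
\mathbf Ee^{(1+2\kappa)I}\le K\equiv\sum_{j\ge0}(j+1)^2\,[(1+2\kappa)M_0]^j<\infty .
\label{eq:K}
\end{equation}
Indeed, $\mathbf EI^j/j!$ is a time-ordered chain of $j+1$ heat kernels and $j$ factors $\beta^2R_\eps$, divided by $p_{2\tau}(0)$.
At least one of the $j+1$ links lasts $\tau/(j+1)$ or more, and its kernel is at most $(j+1)p_{2\tau}(0)$.
Remove this link and integrate the two remaining chains starting from the cut.
The function $p_{2s}*R_\eps$ is positive definite and hence largest at the origin, so each vertex contributes at most $M(\tau)$.
Summing over the position of the cut gives $\mathbf EI^j/j!\le(j+1)^2M(\tau)^j$.

\emph{Logarithmic moment.} We have
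\begin{equation}
\E\ln w\ge-C_1,\qquad C_1=\tfrac12(e^{1/\kappa}-1)\ln K .
\label{eq:log}
\end{equation}
We use the replica coupling method of Guerra and Toninelli~\cite{guerra}.
For $0\le s\le1$, let $w_s$ be $w$ with $\beta^2$ replaced by $s\beta^2$, let $\langle\cdot\rangle_s$ be the corresponding normalized weight on two bridges, and set $y(s)=-\E\ln w_s$.
Gaussian integration by parts gives $y'=\frac12\E\langle I\rangle_s$.
By Jensen's inequality,
\[
\kappa\,\E\langle I\rangle_s\le\E\ln\big[w_s^2\langle e^{\kappa I}\rangle_s\big]+2y\le\ln\mathbf Ee^{(s+\kappa)I}+2y\le\ln K+2y .
\]
Integrating from $y(0)=0$ gives Eq.~\eqref{eq:log}.

\emph{Erasing a window of noise.} Take the interval $[-\tau,0]$ and $r=\tau/B$, with $B\ge100$ fixed.
Let $\tilde w$ be the average of $w$ over the noise in $[-\tau/2,-r]$, and let $I'$ be the part of $I$ from that window.
At time $-s$, with $s\le\tau/2$, the density of $X-X'$ is at most $1/2\pi s$. Hence $\mathbf EI'\le(\beta^2/2\pi)\ln B$.
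H\"older's inequality, $I'\le e^{\kappa I}/\kappa$ and Eq.~\eqref{eq:K} then give
\begin{equation}
\E(w-\tilde w)^2=\mathbf E\big[e^I-e^{I-I'}\big]\le\mathbf E\big[I'e^I\big]\le(\mathbf EI')^{\frac{\kappa}{1+\kappa}}(K/\kappa)^{\frac1{1+\kappa}}\to0 .
\label{eq:erase}
\end{equation}

\paragraph*{Self-averaging of short-wavelength fluctuations}
Let $W=\U_{0,s}1$ with $s$ bounded and $M(s)\le M_0$, so that $\E W^2\le K$.
Let $H_x$ be deterministic functions with Lipschitz constant $\Lambda_H$.
For any kernel $\phi\in L^1\cap L^2$,
\begin{equation}
\Var\!\int\!\phi(x)H_x(W(x))\,d^2x\le\Lambda_H^2\Var\!\int\!|\phi|\,W\,d^2x\le\Lambda_H^2K\beta^2\!\int_0^s\!\big\|P_{s'}|\phi|\big\|_{L^2}^2\,ds' .
\label{eq:var}
\end{equation}
The first step is a form of Newman's covariance inequality~\cite{newman}.
Because $\rho\ge0$, the derivative $\mathcal DW$ with respect to the underlying white noise is nonnegative.
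Thus $|\mathcal DH_x(W)|\le\Lambda_H\mathcal DW$, and the inequality follows from the Clark-Ocone identity $\Var X=\E\iint|\E[\mathcal D_{t,z}X|\cF_t]|^2\,dt\,d^2z$.
The second step is It\^o's isometry, together with $\int R_\eps=1$.

Suppose in addition that $W(x)$ converges in law to $W_{b'}$ for some $b'<1$.
Then, uniformly over deterministic functions $c$ with $|c|\le1$,
\begin{equation}
\E\Big|\int\zeta\,c\,(W^{iq}-\mu_{b'})\,d^2x\Big|\to0 .
\label{eq:self}
\end{equation}
To see this, replace $W^{iq}$ by the Lipschitz function $\max(W,\vartheta)^{iq}$.
The variance of the integral is then $O(\beta^2/\vartheta^2)$ by Eq.~\eqref{eq:var}.
The replacement costs at most $2\|\zeta\|_{L^1}\Pb(W<\vartheta)$ in the mean, and $\E W^{iq}\to\mu_{b'}$.
Let $\eps\to0$ and then $\vartheta\to0$.

\paragraph*{Effect of the beams on a condensate of finite age}
Let $b<1$, fix $r\ge1$, and put $W(t)=\U_{-r,t}1$.
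Since $M(s)\to b$ for every fixed $s$, we may take $M_0=(1+b)/2$.
Let $\hat Z$ solve Eq.~\eqref{eq:she} from $\hat Z(0)=W(0)$, and let $u$ solve
\begin{equation}
\partial_tu=\tfrac12\nabla^2u+\bar F(u),\qquad
\bar F(u)=\E F(uW_b)=\frac uq\im\!\left[\mu_b\,\cE\,u^{-iq}\right],
\label{eq:u}
\end{equation}
from $u(0)=1$.
On $[0,T]$ we have $e^{-\Lambda T}\le u\le e^{\Lambda T}$, and differentiating Eq.~\eqref{eq:u} shows that $\nabla u$ and $\nabla^2u$ are bounded.
Writing $\|X\|=(\E|X|^2)^{1/2}$, we claim that
\begin{equation}
\sup_{t\le T,\;x}\|\hat Z(t,x)-u(t,x)W(t,x)\|\to0,
\label{eq:homog}
\end{equation}
uniformly under multiplication of $\cE$ by a constant phase.

The difference $S=\hat Z-uW$ vanishes at $t=0$ and satisfies
\[
\partial_tS=\tfrac12\nabla^2S+\beta S\xi+[F(\hat Z)-F(uW)]+J,
\]
where $J=F(uW)-\bar F(u)W+\nabla u\cdot\nabla W$. We split this source as
\begin{align*}
J={}&[\E F(uW)-\bar F(u)]+[F(uW)-\E F(uW)]\\
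&-[\bar F(u)+\nabla^2u]\,(W-1)+\nabla\cdot[(W-1)\nabla u].
\end{align*}
The first term is deterministic and is bounded by a constant times the Wasserstein-1 distance between the laws of $W(t,x)$ and $W_b$.
This distance is at most $2$. It tends to zero at each $t$, by convergence in law and $\E W^2\le K$.

The other three terms have zero mean.
Apply $P_s$ to them and use Eq.~\eqref{eq:var}, with $\|p_s\|_{L^2}^2=1/4\pi s$ and $|\nabla p_s|\le Cs^{-1/2}p_{2s}$.
The result has norm at most
\[
C\beta\,(1+s^{-1/2})\,\big[\ln(1+(r+T)/s)\big]^{1/2},
\]
which is integrable at $s=0$. Therefore
\[
j_\eps\equiv\sup_{t\le T,\,x}\Big\|\int_0^tP_{t-s}J(s)\,ds\Big\|\to0 .
\]

Let $\mathcal N(t)=\sup_{s\le t,\,x}\|S(s,x)\|$, which is finite by Eq.~\eqref{eq:comp2}.
By It\^o's isometry and $R_\eps\ge0$, the stochastic term $\beta\int_0^tP_{t-s}(S\xi)\,ds$ has norm at most $\sqrt{M(t)}\,\mathcal N(t)$.
Duhamel's formula now gives
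\[
(1-\sqrt{M_0})\,\mathcal N(t)\le j_\eps+\Lambda\int_0^t\mathcal N(s)\,ds ,
\]
and Gronwall's lemma proves Eq.~\eqref{eq:homog}.

\paragraph*{Local structure of a condensate of arbitrary age}
Second moments are no longer bounded when $t_w$ is very large or when $b\ge1$.
We handle both cases by showing that the distant past acts locally as a single random factor.
Related factorizations of polymer partition functions appear in~\cite{csz20,nakajima,gabriel,critical}.
Here we need a version that holds for arbitrary initial data.

Let $\tau=Br$ with $B\ge100$ and $M(2\tau)\le M_0$.
For a deterministic function $G\geq0$, define
\[
A=P_{\tau/2}\,\U_{-\tau,-\tau/2}\,G(0),\qquad W=\U_{-r,0}1 .
\]
These two quantities are independent.
For $0\le s\le r$ and $|x|^2\le r$, we claim that
\begin{equation}
\E\,P_s\big|\U_{-\tau,0}G-AW\big|(x)\le\big[CB^{-1/2}+o(1)\big]\,P_{2\tau}G(0),
\label{eq:fact}
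\end{equation}
where $C$ does not depend on $B$, and $o(1)\to0$ as $\eps\to0$ at fixed $B$, uniformly in $G$.

By Eq.~\eqref{eq:erase}, replacing $\U_{-\tau,0}$ with $\U_{-r,0}P_{\tau/2-r}\,\U_{-\tau,-\tau/2}$ costs at most $o(1)P_{\tau+s}G(x)$.
This is of the required form, since $p_{\tau+s}(x-y)\le Cp_{2\tau}(y)$.
By positivity of the propagators, the remaining error has mean at most
\begin{equation}
\iint p_{r+s}(x-z)\,\big|p_{\tau/2-r}(z-y)-p_{\tau/2}(y)\big|\,P_{\tau/2}G(y)\,d^2z\,d^2y .
\label{eq:rest}
\end{equation}
Rescale so that $\tau=1$ and $r=1/B$.
For $0.49\le t\le0.5$ we have $|\partial_tp_t(y)|+|\nabla p_t(y)|\le Ce^{-2|y|^2/3}$.
The mean value theorem and $|y-z|^2\ge|y|^2/2-|z|^2$ then give
\[
\big|p_{1/2-r}(z-y)-p_{1/2}(y)\big|\le C\,(r+|z|)\,e^{|z|^2}p_{3/2}(y).
\]
Integration over $z$ leaves at most $C\sqrt r\,p_{3/2}(y)$.
So Eq.~\eqref{eq:rest} is at most $CB^{-1/2}P_{2\tau}G(0)$, which proves Eq.~\eqref{eq:fact}.

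To turn this into a relative error we must compare $P_{2\tau}G(0)$ with $A$.
Take $G=Y(-\tau)$, for any age $t_w\ge\tau$, and put $\Xi=\ln[P_{2\tau}G(0)/A]$. Then
\begin{equation}
\Pb(\Xi>N)\le(C_1+2)/N\qquad\text{for all }N>0 .
\label{eq:tight}
\end{equation}
For the proof, let $e(t)=\E\ln Y(t,x)$, which is finite and independent of $x$.
It is nonincreasing in $t$, because $\U_{-s,0}1(x)$ is a martingale in $s$ and the logarithm is concave.
The ratio $Y(\tau,0)/P_{2\tau}G(0)$ is an average of factors $w$ of duration $2\tau$, with weights independent of those factors.
Jensen's inequality and Eq.~\eqref{eq:log} therefore give
\[
\E\ln P_{2\tau}G(0)\le e(\tau)+C_1 .
\]
Applied to $A=P_{\tau/2}Y(-\tau/2)(0)$, Jensen's inequality gives $\E\ln A\ge e(-\tau/2)\ge e(\tau)$.
Hence $\E\Xi\le C_1$.
Moreover, $\E[e^{-\Xi}|\cF_{-\tau}]=P_\tau G(0)/P_{2\tau}G(0)\le2$, so the negative part of $\Xi$ has mean at most $2$.
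The positive part thus has mean at most $C_1+2$, and Markov's inequality gives Eq.~\eqref{eq:tight}.

We write $X\approx X'$ when, for every $\vartheta>0$,
\[
\lim_{B\to\infty}\limsup_{\eps\to0}\Pb(|X-X'|>\vartheta)=0 .
\]
Suppose that $\E[\,|X|\,|\cF_{-\tau}]$ is bounded by a constant times the right side of Eq.~\eqref{eq:fact}. Then
\begin{equation}
\Pb(|X|>\vartheta A)\le\frac{C_1+2}{N}+\frac{e^N}{\vartheta}\big[CB^{-1/2}+o(1)\big]
\label{eq:rel}
\end{equation}
for every $N$, and so $X/A\approx0$.

\paragraph*{Response below the KPZ length}
We now prove part (i).
Fix $r\ge\max(1,T)$ so large that $|x|^2\le r$ on the support of $\zeta$.
For each $B$ and all small $\eps$, we have $t_w\ge\tau$ and $M(2\tau)\le M_0=(1+b)/2$.
Take $G=Y(-\tau)$ and $W(t)=\U_{-r,t}1$, and let $Z_A$ solve Eq.~\eqref{eq:she} from $Z_A(0)=AW(0)$.
By Eq.~\eqref{eq:comp1},
\[
|Z-Z_A|(t,x)\le e^{\Lambda T}\,\U_{0,t}\big|Y(0)-AW(0)\big|(x).
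\]
The propagator $\U_{0,t}$ is independent of $\cF_0$ and has mean $P_t$.
Equations~\eqref{eq:fact} and~\eqref{eq:rel} therefore give $Z/A\approx Z_A/A$.

Now condition on $A$, which is independent of the noise after $-r$.
The field $Z_A/A$ starts from $W(0)$ and solves Eq.~\eqref{eq:she} with $\cE$ multiplied by the constant phase $A^{-iq}$.
By Eq.~\eqref{eq:homog}, $Z_A/A\approx u_AW/A$, where $u_A$ solves Eq.~\eqref{eq:u} from $u_A(0)=A$.
We have $u_A/A\ge e^{-\Lambda T}$, and $W$ has a strictly positive limit in law. Hence
\[
e^{i\theta(t,x)}=Z^{iq}\approx u_A^{iq}\,W^{iq},
\]
uniformly on the support of $\zeta$.
Both sides are bounded, so we may integrate against $\zeta$.
Equation~\eqref{eq:self}, used conditionally on $A$, gives
\[
\psi_\zeta\approx\mu_b\int\zeta\,u_A^{iq}\,d^2x .
\]

It remains to remove the auxiliary parameter $B$.
Put $A_0=P_1Y(0)(0)$, which does not depend on $B$, $r$ or the beams.
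Equations~\eqref{eq:fact} and~\eqref{eq:rel} with $s=1$ give $A_0/A\approx P_1W(0)(0)$, and the right side tends to $1$ by Eq.~\eqref{eq:var}.
By the maximum principle, $|\ln u_A-\ln u_{A_0}|\le e^{2\Lambda T}|\ln(A/A_0)|$.
Thus $\psi_\zeta\approx\mu_b\int\zeta\,u_{A_0}^{iq}\,d^2x$.
Neither side depends on $B$, so their difference tends to zero in probability and, being bounded, in the mean.

Finally, set $\Phi=q\ln u_{A_0}+\varphi/2$.
By Eq.~\eqref{eq:mu},
\[
\mu_b\,u_{A_0}^{iq}=\sqrt f\,e^{i\Phi},\qquad \mu_b\,u_{A_0}^{-iq}=\sqrt f\,e^{i\varphi}e^{-i\Phi}.
\]
Equation~\eqref{eq:u} then becomes Eq.~\eqref{eq:eff}, with $\Phi_0=q\ln A_0+\varphi/2$. This proves (i).

\paragraph*{Loss of the response beyond the KPZ length}
Let $b\ge1$ and $t>0$.
Choose any $0<b'<1$, and define $r$ by $\beta^2\ln(\sqrt r/\eps)=2\pi b'$.
At fixed $B$, both $r$ and $\tau=Br$ tend to zero, and $M(2\tau)\to b'$.
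Diffusive rescaling leaves $\beta$ unchanged in two dimensions, so $W=\U_{t-r,t}1$ converges in law at each point to $W_{b'}$.

Apply Eq.~\eqref{eq:fact} with $s=0$, with the origin moved to $(t,x)$, and with $G=Z(t-\tau)$.
Call the resulting factor $A_x$.
By Eq.~\eqref{eq:comp2}, the ratio $G/Y(t-\tau)$ lies between $e^{-\Lambda T}$ and $e^{\Lambda T}$.
So $\Xi$ differs from its undriven value by at most $2\Lambda T$, and Eq.~\eqref{eq:rel} holds with a larger $C$.
Also by Eq.~\eqref{eq:comp2}, $Z(t)/\U_{t-\tau,t}G\to1$ uniformly.
It follows that
\[
e^{i\theta(t,x)}\approx A_x^{iq}\,W(x)^{iq},
\]
uniformly in $x$.
The whole field $A_x$ is $\cF_{t-\tau/2}$-measurable and hence independent of $W$.
Conditioning on it and using Eq.~\eqref{eq:self} with $c(x)=A_x^{iq}$, we obtain
\[
\limsup_{\eps\to0}\E|\psi_\zeta(t)|\le|\mu_{b'}|\,\|\zeta\|_{L^1}=(1-b')^{q^2/2}\,\|\zeta\|_{L^1}.
\]
Letting $b'\to1$ proves (ii).
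The beams entered only through $\sup|\cE|$, so the response cannot be recovered by retuning their frequencies or angles.

\paragraph*{The weak-probe limit}
Replace $\cE$ by $\cE+s\,\cE_1$, with $s$ real and $|s|\le1$.
The derivative $Z_1=\partial_sZ$ vanishes at $t=0$ and solves the linear equation with potential $F'(Z)$ and source $\partial_sF$, which is bounded by $CZ$.
Equations~\eqref{eq:comp1} and~\eqref{eq:comp2} give $|Z_1|\le CZ$.
The second derivative solves the same linear equation with source $F''(Z)Z_1^2+2(\partial_sF')Z_1$.
This is again bounded by $CZ$, so $|\partial_s^2Z|\le CZ$.
Hence $|\partial_sZ^{iq}|$ and $|\partial_s^2Z^{iq}|$ are bounded by a deterministic constant, independent of $\eps$, $t_w$ and $b$.
The same argument applies to $u_{A_0}^{iq}$.

Let $d(s)$ be the difference in part (i), or $\psi_\zeta$ itself in part (ii).
Taylor's formula gives
\[
|d'(0)|\le\frac{|d(s)|+|d(0)|}{|s|}+C|s| .
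\]
Taking the mean, and letting $\eps\to0$ and then $s\to0$, proves (iii) and completes the proof of the theorem.

\end{document}
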